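\documentclass{amsart}
\usepackage{amssymb,amsmath,esint,enumerate,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\O}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\MM}{\mathsf M}
\newcommand{\KK}{\mathsf K}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\title[Degree-uniform $H^\infty$-calculus]{Degree-uniform $H^\infty$-calculus and fully discrete stochastic maximal regularity for spectral elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
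We prove that a Gauss--Lobatto spectral element discretization of $-\nabla\cdot a\nabla$ has a bounded $H^\infty$-calculus of angle zero for every exponent $1<q<\infty$, uniformly in both the mesh size and the polynomial degree. It also satisfies the resolvent estimate in the nodal maximum norm, without a logarithmic factor. The domain is a Lipschitz domain in $\R^3$, the hexahedral mesh may be unstructured and curved, and $a$ is only bounded and measurable. In this generality the stiffness form contains a smooth filter. For rectangular elements and elementwise constant diagonal coefficients the filter drops out, and the method is the classical one. In that setting we also show that the exactly integrated Galerkin method has a degree-uniform calculus on $L^q$ if and only if $4/3<q<4$. As a consequence, we obtain fully discrete stochastic maximal regularity and the sharp maximal estimate with constants independent of the step size, the mesh size and the degree.
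\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the theory of nonlinear parabolic SPDEs starts from stochastic maximal regularity (SMR) for the linear equation
\begin{equation}\label{spde}
du(t)+Au(t)\,dt=g(t)\,dW(t),\qquad u(0)=0 .
\end{equation}
By a theorem of van Neerven, Veraar and Weis \cite{NVW}, SMR on $L^q$, $q\ge2$, follows once $A$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$. Evangelopoulos-Ntemiris and Veraar \cite{EV} drew the corresponding conclusion for a large class of time-stepping schemes. For a fully discrete method it therefore remains to bound the calculus of the discrete elliptic operator independently of the spatial discretization.

For finite elements of fixed degree there are several results of this kind. Kemmochi and Saito \cite{KS} treated mass-lumped linear elements on meshes satisfying a discrete maximum principle. Li and Zhou \cite{LZ} obtained the calculus for the discrete Laplacian on smooth convex domains, and Evangelopoulos-Ntemiris \cite{EN} extended it to variable coefficients under $W^{2,q}$-regularity and $W^{1,q}$-stability of the Ritz projection. Bai, Cui and Li \cite{BCL} proved SMR for the discrete Laplacian on convex polyhedra by Green's function estimates. For maximum-norm resolvent and semigroup estimates we refer to \cite{BTW,Li}.

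Spectral and $hp$ methods converge by raising the degree $k$, and these results give no control in that limit. Their proofs balance an inverse estimate against an approximation estimate. This balance is lost as $k\to\infty$: the discrete operator has norm of order $k^4h^{-2}$, whereas its inverse is accurate only to order $h^2k^{-2}$. There is also a genuine obstruction, since Legendre partial sums are uniformly bounded on $L^q$ only for $4/3<q<4$ (Pollard \cite{Pollard}, Newman and Rudin \cite{NR}). The degree-uniform theory closest to ours is the $H^1$-equivalence of spectral and low-order elements, due to Canuto \cite{Canuto} and to Parter and Rothman \cite{PR}. Guo and Li \cite{GL} recently studied the $W^{1,\infty}$-stability of spectral Ritz projections. We know of no earlier degree-uniform $H^\infty$-calculus for spectral elements with $q\neq2$.

In this paper we prove such a calculus. It turns out that Pollard's range is the exact answer for the Galerkin method on rectangular meshes, and that Gauss--Lobatto quadrature removes the restriction on $q$ altogether.

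\subsection{Main results}
Let $\O\subset\R^3$ be a bounded Lipschitz domain, let $a\in L^\infty(\O;\R^{3\times3})$ be symmetric and uniformly elliptic, and consider $A=-\nabla\cdot a\nabla$ with Dirichlet conditions. Put $I=[-1,1]$, and let $G$ be the symmetry group of the cube $I^3$. The following is assumed throughout.

\begin{assumption}\label{mesh}
The set $\overline\O$ is a finite union of elements $K=F_K(I^3)$ with disjoint interiors. The maps $F_K$ are of class $C^1$, and for some $h\in(0,1]$ and a fixed $L$,
\[
L^{-1}h|\xi-\xi'|\le|F_K(\xi)-F_K(\xi')|\le Lh|\xi-\xi'| .
\]
Two distinct elements that meet do so in a common vertex, edge or face, on which $F_{K'}^{-1}F_K$ agrees with a member of $G$. Each $K\cap\partial\O$ is a union of vertices, edges and faces of $K$.
\end{assumption}

For $k\ge1$, let $S_{h,k}$ consist of the $u\in H^1_0(\O)$ for which every $u_K=u\circ F_K$ is a polynomial of degree at most $k$ in each variable. Let $(\cdot,\cdot)_k$ be the inner product given by the $(k+1)$-point Gauss--Lobatto rule in each variable. The images of the quadrature points are the \emph{nodes}. We define nodal masses $m_x$ and norms by
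\[
(u,v)_{h,k}=\sum_K(|\det DF_K|\,u_K,v_K)_k=\sum_xm_xu(x)\overline{v(x)},\qquad
\|u\|_q^q=\sum_xm_x|u(x)|^q ,
\]
and $\|u\|_\infty=\max_x|u(x)|$. We write $\ell^q$ for $S_{h,k}$ with this norm. For $4/3<q<\infty$ it is equivalent to the $L^q(\O)$-norm, uniformly in $h$ and $k$ (Lemma \ref{MZ}).

Let $a_K=|\det DF_K|\,DF_K^{-1}(a\circ F_K)DF_K^{-T}$, and let $b_K$ be the diagonal part of the mean of $a_K$ over $I^3$. Fix a smooth $\chi_0\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The filter $\sigma$ acts in each variable on the Legendre polynomials by $\sigma L_n=\chi_0(n/\lfloor k/2\rfloor)L_n$. For $k=1$ it is the mean value. We define $A_{h,k}$ on $S_{h,k}$ by
\begin{equation}\label{form}
(A_{h,k}u,v)_{h,k}=\mathfrak a_{h,k}(u,v)
=\sum_K\Big[(b_K\nabla u_K,\nabla v_K)_k+\int_{I^3}(a_K-b_K)\,\sigma\nabla u_K\cdot\overline{\sigma\nabla v_K}\Big].
\end{equation}
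By the \emph{rectangular case} we mean that each $F_K$ is affine with positive diagonal derivative, and that $a$ is constant and diagonal on each element.

\begin{remark}
\begin{enumerate}[(1)]
\item In the rectangular case $a_K=b_K$, so $A_{h,k}$ is the classical spectral element operator. This covers the Laplacian and transmission problems on nonconvex domains such as the Fichera corner.
\item The filter preserves spectral accuracy. If $k\ge2$ and $u\in S_{h,\lfloor k/2\rfloor}$, then
\[
\mathfrak a_{h,k}(u,v)=\sum_K\int_{I^3}\sigma(a_K\nabla u_K)\cdot\overline{\nabla v_K},\qquad v\in S_{h,k}.
\]
Hence the consistency error of the form is bounded by the errors of best approximation of the solution and of its flux in degree $\lfloor k/2\rfloor$. Filters are a common stabilization for spectral elements, see \cite{FM}.
\item We do not settle whether the filter can be omitted for smooth coefficients on nonrectangular meshes. The unfiltered mixed derivatives lack the decay in Lemma \ref{QL}.
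\end{enumerate}
\end{remark}

Our main result reads as follows. Here $\Sigma_\nu=\{\lambda\ne0:|\arg\lambda|<\nu\}$.

\begin{theorem}[Degree-uniform $H^\infty$-calculus]\label{main}
Let $\nu\in(0,\pi/2)$. With constants independent of $h$ and $k$, the following hold for all $u\in S_{h,k}$.
\begin{enumerate}[\rm(i)]
\item If $1<q<\infty$ and $\varphi\in H^\infty(\Sigma_\nu)$, then
\[
\|\varphi(A_{h,k})u\|_q\le C\|\varphi\|_{H^\infty(\Sigma_\nu)}\|u\|_q .
\]
\item If $1\le q\le\infty$ and $|\arg\lambda|\le\pi-\nu$, then
\[
\|(\lambda+A_{h,k})^{-1}u\|_q\le\frac{C}{1+|\lambda|}\|u\|_q .
\]
\end{enumerate}
\end{theorem}

The second result concerns exact integration, as in \cite{EN,LZ}. Define $A^{\rm G}_{h,k}$ on $S_{h,k}$ by $(A^{\rm G}_{h,k}u,v)_{L^2}=(a\nabla u,\nabla v)_{L^2}$, and let $P_{h,k}$ be the $L^2$-orthogonal projection onto $S_{h,k}$.

\begin{theorem}[The Galerkin operator]\label{galerkin}
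In the rectangular case, let $1<q<\infty$ and $\nu\in(0,\pi/2)$. The estimate
\[
\|\varphi(A^{\rm G}_{h,k})P_{h,k}\|_{\mathcal L(L^q)}\le C\|\varphi\|_{H^\infty(\Sigma_\nu)},\qquad\varphi\in H^\infty(\Sigma_\nu),
\]
holds with $C$ independent of $h$ and $k$ if and only if $4/3<q<4$. For every other $q$ one has $\|P_{h,k}\|_{\mathcal L(L^q)}\ge c(\log k)^{1/4}$ on every mesh.
\end{theorem}

We turn to \eqref{spde}. Let $\mathsf A$ be one of the two discrete operators, and let $X_0$ and $X_1$ be $S_{h,k}$ with the norms $\|\cdot\|_{L^q}$ and $\|\mathsf A\cdot\|_{L^q}$. Let $W$ be a cylindrical Brownian motion in a Hilbert space $H$ with respect to a filtration $\mathbb F$. Let $\mathsf r(z)=e^{-z}$, or let $\mathsf r$ be a consistent $A$-stable rational function vanishing at infinity. For $\tau>0$ we set
\begin{equation}\label{scheme}
U_{n+1}=\mathsf r(\tau\mathsf A)\Big(U_n+\int_{n\tau}^{(n+1)\tau}g\,dW\Big),\qquad U_0=0 .
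\end{equation}

\begin{theorem}[Fully discrete SMR]\label{SMR}
Let $2<p<\infty$. Let either $\mathsf A=A_{h,k}$ and $2\le q<\infty$, or, in the rectangular case, $\mathsf A=A^{\rm G}_{h,k}$ and $2\le q<4$. For $g\in L^p_{\mathbb F}(\Omega\times\R_+;\gamma(H,X_0))$,
\begin{equation}\label{smr}
\mathbb E\sup_{n\ge1}\|U_n\|^p_{(X_0,X_1)_{1/2-1/p,p}}+\mathbb E\sum_{n\ge1}\tau\|\mathsf A^{1/2}U_n\|_{X_0}^p
\le C\|g\|^p_{L^p(\Omega\times\R_+;\gamma(H,X_0))},
\end{equation}
with $C$ independent of $\tau$, $h$ and $k$. If $\mathsf A=A_{h,k}$ and $2/p+3/q<1$, then $\mathbb E\sup_n\|U_n\|_{L^\infty(\O)}^p$ satisfies the same bound.
\end{theorem}

Unlike \cite{EN}, we do not identify $\|\mathsf A^{1/2}\cdot\|_{L^q}$ with the $W^{1,q}$-norm for $q>2$. Under our hypotheses this can fail already for $A$ itself.

\subsection*{Overview}
Section \ref{prel} collects the background material. Theorem \ref{main} is proved in Section \ref{calc}. The starting point is that the stiffness matrix, although dense on each element, has summable off-diagonal decay uniformly in $k$ when written in terms of difference quotients. This allows energy estimates with polynomial weights. A Morrey estimate on the anisotropic Gauss--Lobatto grid turns these into a pointwise bound for the resolvent, and the calculus follows by comparison with a graph Laplacian. Theorems \ref{galerkin} and \ref{SMR} are proved in Sections \ref{gal} and \ref{stoch}.

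Several tools are adapted from the continuous theory: conjugation by weights (Davies \cite{Davies}), the passage from Morrey estimates to kernel bounds (Auscher \cite{Auscher}), the compactness method (Avellaneda and Lin \cite{AL}), De Giorgi classes for quasi-minima (Giaquinta and Giusti, see \cite{Giusti}), hole filling (Widman \cite{Widman}), and the comparison principle of Kalton, Kunstmann and Weis \cite{KKW}.

\subsection*{Notation}
The constants in $\lesssim$ and $\eqsim$ may depend on $\O$, $L$, $\chi_0$, $\nu$, the exponents and the ellipticity bounds of $a$. They do not otherwise depend on the mesh, and they never depend on $k$. We write $\|\cdot\|$ for discrete $\ell^2$-norms and $M$ for the Hardy--Littlewood maximal operator.

\section{Preliminaries}\label{prel}

\subsection{$R$-boundedness and square functions}
A family $\mathcal T$ of operators on an $L^q$-space, $1<q<\infty$, is \emph{$R$-bounded} if $\|(\sum|T_jf_j|^2)^{1/2}\|_q\le C\|(\sum|f_j|^2)^{1/2}\|_q$ for all $T_j\in\mathcal T$. The sums may be replaced by integrals. The property passes to sums, products, adjoints and closed absolutely convex hulls, see \cite[Chapters 8 and 9]{HNVW}. For $q>2$, duality shows that $\mathcal T$ is $R$-bounded if
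\begin{equation}\label{Rcrit}
\int\phi\,|Tf|^2\lesssim\int(\mathcal M\phi)\,|f|^2,\qquad T\in\mathcal T,\ \phi\ge0,
\end{equation}
for a single sublinear operator $\mathcal M$ that is bounded on $L^{(q/2)'}$.

Put $\psi(z)=z(1+z)^{-2}$. If $-B$ generates a symmetric sub-Markovian semigroup, then by the results of Stein \cite{Stein} and Cowling \cite{Cowling},
\begin{equation}\label{stein}
\Big\|\Big(\int_0^\infty|\psi(tB)f|^2\frac{dt}t\Big)^{1/2}\Big\|_q\le C_q\|f\|_q,\qquad1<q<\infty,
\end{equation}
where $C_q$ depends on $q$ only.

\subsection{The Gauss--Lobatto grid}
Let $Q(\xi)=(1-\xi^2)L_k'(\xi)$, so that $Q'=-k(k+1)L_k$. Its zeros $-1=\xi_0<\dots<\xi_k=1$ are the quadrature points. Let $\ell_j$ be the Lagrange basis, $I_m=[\xi_m,\xi_{m+1}]$, and $y_m$ the zero of $L_k$ in $I_m$. The local spacing is described by
\begin{equation}\label{w}
w(\xi)=\frac{\sqrt{1-\xi^2}}k+\frac1{k^2},\qquad\text{which satisfies}\qquad w(\xi)\le w(\xi')+\big(2w(\xi')|\xi-\xi'|\big)^{1/2}.
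\end{equation}
The classical estimates for Jacobi zeros and Christoffel numbers \cite{Szego} give, for the quadrature weights $w_j$,
\begin{equation}\label{gll}
\begin{gathered}
w_j=\frac{2}{k(k+1)L_k(\xi_j)^2}\eqsim w(\xi_j)\eqsim\frac{1+\min(j,k-j)}{k^2},\\
|I_m|\eqsim y_{m+1}-y_m\eqsim w_m,\qquad\max_{I_m}|Q|=|Q(y_m)|\eqsim k\sqrt{w_m}.
\end{gathered}
\end{equation}
The last relation expresses that the Gauss weight $2(1-y_m^2)/Q(y_m)^2$ is comparable to $w_m$. The rule is exact in degree $2k-1$. If $\Pi$ is the $(\cdot,\cdot)_k$-orthogonal projection onto the span of $L_k$, then
\begin{equation}\label{rankone}
\int_Iu\bar v=((1-c_k\Pi)u,v)_k,\qquad1-c_k=\frac k{2k+1},\qquad u,v\in\mathbb P_k .
\end{equation}

Let $\II$ denote polynomial interpolation of nodal values. For $\phi\in\mathbb C^k$, normed by $\|\phi\|^2=\sum|I_m||\phi_m|^2$, let $\HH\phi\in\mathbb P_{k-1}$ have mean $\phi_m$ on each $I_m$. Thus $\HH$ maps the difference quotients of $u\in\mathbb P_k$ to $u'$. The equivalence of \cite{Canuto,PR} states that
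\begin{equation}\label{femsem}
\|\phi\|\le\|\HH\phi\|_{L^2(I)}\lesssim\|\phi\| .
\end{equation}
By \cite{PX} (see also \cite{IPX}), the kernel of the one-dimensional filter satisfies, for every $n$,
\begin{equation}\label{filter}
|\sigma(\xi,\xi')|\le C_n\big(w(\xi)w(\xi')\big)^{-1/2}\big(1+k|\arccos\xi-\arccos\xi'|\big)^{-n}.
\end{equation}
We also need a Marcinkiewicz--Zygmund inequality of classical type.

\begin{lemma}\label{MZ}
If $4/3<q<\infty$, then $\|u\|_{L^q(\O)}\eqsim\|u\|_q$ on $S_{h,k}$.
\end{lemma}
\begin{proof}
By Fubini's theorem it suffices to treat $u\in\mathbb P_k$ on $I$. The bound $\sum w_j|u(\xi_j)|^q\lesssim\int|u|^q$ holds for all $q\ge1$, see \cite{MT}. For the converse, let $\xi\in I_m$. Since $Q'$ is monotone on $I_m$ and $|Q'(\xi_j)|\eqsim kw_j^{-1/2}$, Lagrange's formula gives
\[
|u(\xi)|\lesssim|u(\xi_m)|+|u(\xi_{m+1})|+\sqrt{w(\xi)}\,\Big|\sum_{j\ne m,m+1}\frac{k\,u(\xi_j)}{Q'(\xi_j)(\xi-\xi_j)}\Big| .
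\]
Spread the mass $ku(\xi_j)/Q'(\xi_j)$ uniformly over the points of $I$ nearest to $\xi_j$. This gives a step function $F$ with $|F|\eqsim w_j^{-1/2}|u(\xi_j)|$ there. The sum is bounded by $CMF$ plus the maximal Hilbert transform of $F$. It remains to note that $(kw)^{q/2}\eqsim(1-|\xi|+k^{-2})^{q/4}$ is an $A_q$ weight uniformly in $k$ when $q/4<q-1$.
\end{proof}

\subsection{Grid functions}
A \emph{cell} is the image under some $F_K$ of a product of three intervals $I_m$. A \emph{link} $e$ is an edge of a cell, counted separately in each element. It has end nodes $e^\pm$ and reference length $|\hat e|$. We put
\[
\delta u(e)=\frac{u(e^+)-u(e^-)}{h|\hat e|},\qquad m_e=h^3|\hat e|w_iw_j,\qquad\langle\phi,\phi'\rangle=\sum_em_e\phi(e)\overline{\phi'(e)},
\]
where $i,j$ are the two transversal indices of $e$. A function on $\overline\O$ acts on $S_{h,k}$ by multiplying nodal values, and on links through its value at $e^-$. We write $\wt u$ for the interpolant of $u$ that is trilinear on each cell in reference coordinates, extended by zero outside $\O$. On every cell $T$ one has $\int_T|\nabla\wt u|^2\eqsim\sum_{e\subset T}m_e|\delta u(e)|^2$. Moreover $\|\wt u\|_{L^q}\eqsim\|u\|_q$, also for Hilbert space valued $u$.

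The map $F_K(\xi)\mapsto G\xi\in I^3/G$ is well defined on $\overline\O$ and $C/h$-Lipschitz on each element. Since $\overline\O$ is quasiconvex,
\begin{equation}\label{fold}
\min_{\mathsf g\in G}|\xi-\mathsf g\zeta|\lesssim|x-z|/h,\qquad x=F_K(\xi),\quad z=F_{K'}(\zeta).
\end{equation}
Let $h_1(z)\le h_2(z)\le h_3(z)$ be the numbers $hw(\zeta_l)$ in increasing order. They are comparable to the side lengths of the cells at $z$. Put $V(z,s)=\prod_l(s+h_l(z))$. By \eqref{w} and \eqref{fold},
\begin{equation}\label{sizes}
h_l(x)\le h_l(z)+C(h_l(z)|x-z|)^{1/2}.
\end{equation}
It follows that $|T\cap B(z,s)|\lesssim s^3|T|/V(z,s)$ for each cell $T$. Hence, for $\phi=|\wt u|^2$ and $\phi=|\nabla\wt u|^2$,
\begin{equation}\label{avg}
\fint_{B(z,s)}\phi\lesssim\frac1{V(z,s)}\sum_{T\cap B(z,s)\ne\emptyset}\int_T\phi .
\end{equation}

\section{$H^\infty$-calculus for the spectral element operator}\label{calc}

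In this section we prove Theorem \ref{main}. The first three subsections lead to the pointwise resolvent bound \eqref{pointwise}, and the last one derives the calculus from it.

\subsection{Decay of the stiffness matrix}
For $\xi,\xi'\in I$ let
\[
D(\xi,\xi')=1+\frac{|\xi-\xi'|}{\min(w(\xi),w(\xi'))}.
\]
On $I^3$ we let $D$ be the product over the three coordinates. Links are placed at their initial nodes. By \eqref{w} we have $w(\xi')\le2D(\xi,\xi')w(\xi)$, and therefore $D(\xi,\xi'')\lesssim D(\xi,\xi')D(\xi',\xi'')$.

Consider an operator with kernel $T(\xi,\xi')$ between $L^2$-spaces of discrete or continuous measures on $I$ or $I^3$. We call it \emph{quasi-local} if the kernel $|T|D^{7/8}$ defines an operator of norm $\lesssim1$. This property is preserved by products, adjoints, tensor products and multiplication by bounded functions.

\begin{lemma}\label{QL}
One has $\mathfrak a_{h,k}(u,v)=\langle\B\delta u,\delta v\rangle$, where $\B$ is real and symmetric, acts on each element separately, is quasi-local there, and satisfies $\langle\B\phi,\phi\rangle\gtrsim\|\phi\|^2$ for all functions $\phi$ on the links.
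\end{lemma}
\begin{proof}
\emph{Step 1: $\HH^*\HH$ is quasi-local.}
For $i\ne j$, integration by parts and exactness of the quadrature give
\begin{equation}\label{stiff}
\int_I\ell_i'\ell_j'=[\ell_i\ell_j']_{-1}^1-w_i\ell_j''(\xi_i)=\frac{4k(k+1)}{Q'(\xi_i)Q'(\xi_j)(\xi_i-\xi_j)^2}.
\end{equation}
Here we used $\ell_j=Q/(Q'(\xi_j)(\xi-\xi_j))$, that $Q''$ vanishes at the interior nodes, and that $w_0Q''(\pm1)=\pm Q'(\pm1)$.

With respect to the masses $|I_m|$, the kernel of $\HH^*\HH$ is $T_{mn}=\int p_mp_n$, where $p_m=\sum_{j>m}\ell_j'=-\sum_{i\le m}\ell_i'$. For $m<n$, formula \eqref{stiff} and the residue theorem yield
\[
|T_{mn}|=\frac{k(k+1)}{\pi^2}\,\Big|\int_{\operatorname{Re}z=y_m}\int_{\operatorname{Re}z'=y_n}\frac{dz'\,dz}{Q(z)Q(z')(z-z')^2}\Big| .
\]
All zeros of $Q$ are real. Keeping the factors of $\xi_m$ and $\xi_{m+1}$, we get $|Q(y_m+it)|\ge|Q(y_m)|(1+t^2/|I_m|^2)$. By \eqref{gll}, the integral of $1/|Q|$ over the line is $\lesssim\sqrt{w_m}/k$. Hence
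\[
|T_{mn}|\lesssim\sqrt{w_mw_n}\,\Delta^{-2},\qquad\Delta=y_n-y_m\eqsim\xi_n-\xi_m\gtrsim(n-m)\max(w_m,w_n).
\]
Since $D(\xi_m,\xi_n)\eqsim\Delta/\min(w_m,w_n)$, we conclude that
\[
\sqrt{|I_m||I_n|}\,|T_{mn}|\,D(\xi_m,\xi_n)^{7/8}\lesssim(n-m)^{-9/8}.
\]
This is summable, and the diagonal is bounded by \eqref{femsem}.

\step{Step 2: the filtered terms.}
We have $D(\xi,\xi')\lesssim(1+k|\arccos\xi-\arccos\xi'|)^2$. Thus $\sigma$ is quasi-local by \eqref{filter} and Schur's test. The range of $\sigma$ lies in $\mathbb P_{k-1}$. So $\sigma\ell_j=w_j\sigma(\cdot,\xi_j)$, and $\sigma\II$ is quasi-local for the same reason. If $\mathcal A$ takes means over the $I_m$, then $\sigma=\HH\mathcal A\sigma$. Hence $(\sigma\HH)^*=(\HH^*\HH)\mathcal A\sigma$ is quasi-local too.

\step{Step 3: conclusion.}
Let $\phi_l$ be the restriction of $\phi$ to the links of $K$ in direction $l$. Put $p_1=(\HH\otimes\II\otimes\II)\phi_1$, and define $p_2,p_3$ likewise, so that $hp=\nabla u_K$ if $\phi=\delta u$. We define $\B$ on $K$ by the quadratic form
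\[
h^2\Big[(b_Kp,p)_k+\int(a_K-b_K)\sigma p\cdot\overline{\sigma p}\Big].
\]
As $a_K\eqsim b_K\eqsim h$, Steps 1 and 2 show that $\B$ is quasi-local. By \eqref{rankone}, and since $b_K$ is constant and diagonal and $\sigma$ is a contraction, the bracket is at least
\[
\sum_l(b_K)_{ll}\big(\|p_l\|_{L^2}^2-\|\sigma p_l\|_{L^2}^2\big)+\int a_K\sigma p\cdot\overline{\sigma p}\gtrsim h\|p\|_{L^2}^2 .
\]
Coercivity now follows from \eqref{rankone} and \eqref{femsem}.
\end{proof}

Only the conclusion of Lemma \ref{QL} is used in the rest of this section, mostly in the following form:
\begin{equation}\label{schur}
\text{multiplying the entries of $\B$ by numbers of modulus $\le cD^{7/8}$ gives an operator of norm $\lesssim c$.}
\end{equation}

\subsection{Weighted energy estimates}
Let $0<r\le1$ and $\varrho=r/h$. A function $\omega>0$ on $\overline\O$ is \emph{$r$-admissible} if, on every element,
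\begin{equation}\label{adm}
\frac{\omega(F_K\xi)}{\omega(F_K\xi')}\le\prod_{l=1}^3\Big(1+\frac{\eps|\xi_l-\xi_l'|}{\varrho+\min(w(\xi_l),w(\xi_l'))}\Big)^{3/2}.
\end{equation}
The small constant $\eps=\eps(\nu)$ is fixed in the next lemma. We always write $\rho=\omega^{1/2}$. Then $|\rho(e)/\rho(e')-1|\lesssim\eps^{3/4}D^{3/4}$ within an element, so \eqref{schur} and \eqref{adm} give
\begin{equation}\label{conj}
\|\rho\B\rho^{-1}-\B\|\lesssim\eps^{3/4},\qquad|\delta\omega|\lesssim\eps r^{-1}\omega .
\end{equation}
In particular, $\rho\B\rho^{-1}$ is uniformly accretive for small $\eps$.

\begin{lemma}\label{energy}
Let $\lambda\neq0$, $|\arg\lambda|\le\pi-\nu$, $r=\min(1,|\lambda|^{-1/2})$ and $u=\lambda(\lambda+A_{h,k})^{-1}f$. If $\eps$ is small enough, then for every $r$-admissible $\omega$,
\[
\|\rho u\|^2+r^2\|\rho\,\delta u\|^2+r^4\|\rho A_{h,k}u\|^2\lesssim\|\rho f\|^2 .
\]
\end{lemma}
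\begin{proof}
Let $|\lambda|\ge1$ and test the equation with $\omega u$. Since $\delta(\omega u)=\omega\,\delta u+u(e^+)\delta\omega$, \eqref{conj} gives
\[
\big|\lambda\|\rho u\|^2+\langle\B\rho\delta u,\rho\delta u\rangle\big|\le|\lambda|\|\rho f\|\|\rho u\|+C\eps^{3/4}\big(|\lambda|\|\rho u\|^2+\|\rho\delta u\|^2\big).
\]
The left side is at least $c_\nu(|\lambda|\|\rho u\|^2+\|\rho\delta u\|^2)$, so the last term can be absorbed. If $|\lambda|<1$, then $\omega$ is comparable to a constant and we test with $u$. In both cases $A_{h,k}u=\lambda(f-u)$ gives the third term.
\end{proof}

We next construct admissible weights concentrated at a given point. For a small $\eps_1>0$, $x=F_K(\xi)$ and $z=F_{K'}(\zeta)$, put
\begin{gather*}
\kappa(t,t')=\frac1{\varrho+w(t')}\Big(1+\frac{\eps_1|t-t'|}{\varrho+w(t')}\Big)^{-5/4},\\
\omega_{z,r}(x)=h^{-3}e^{-\eps_1|x-z|/(h+r)}\sum_{\mathsf g\in G}\prod_{l=1}^3\kappa(\xi_l,(\mathsf g\zeta)_l).
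\end{gather*}
The sum is $G$-invariant in $\xi$ and in $\zeta$. Hence $\omega_{z,r}$ is well defined on an unstructured mesh.

\begin{lemma}\label{bump}
For a sufficiently small fixed $\eps_1$ the following hold.
\begin{enumerate}[\rm(i)]
\item $\omega_{z,r}$ is $r$-admissible.
\item $\int_\O\omega_{z,r}\lesssim1$ and $\omega_{z,r}\lesssim r^{-3}$. On the cells that meet $B(z,r)$, $\omega_{z,r}\gtrsim1/V(z,r)$.
\item There is a sublinear $\mathcal M$, independent of $r$ and of norm $\lesssim1$ on each $L^s(\O)$, $1<s<\infty$, such that $\int_\O\omega_{z,r}(x)\phi(z)\,dz\lesssim\mathcal M\phi(x)$ for $\phi\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{w}, $\sqrt{\eps_1}\,w(t)\le2(w(t')+\eps_1|t-t'|)$. Therefore
\[
\frac{\kappa(t,t')}{\kappa(t'',t')}\le\Big(1+\frac{\eps_1|t-t''|}{\varrho+w(t')+\eps_1|t-t'|}\Big)^{5/4}\le\Big(1+\frac{2\sqrt{\eps_1}|t-t''|}{\varrho+w(t)}\Big)^{5/4}.
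\]
On an element the exponential changes by a factor of at most $\prod_l(1+C\eps_1|\xi_l-\xi'_l|/(1+\varrho))^{1/4}$.

(ii) We have $\int_I\kappa(t,t')\,dt\lesssim(1+\varrho)^{-1}$, while the exponential sums to $\lesssim(1+\varrho)^3$ over the elements. The upper bound is clear. The lower bound follows from \eqref{fold} and the fact that admissible weights are comparable to a constant on each cell.

(iii) Let $\Delta=\varrho+w(t)+|t-t'|$. By \eqref{w}, $\varrho+w(t')+|t-t'|\eqsim\Delta$ and $\varrho+w(t')\lesssim((\varrho+w(t))\Delta)^{1/2}$. Thus $\kappa(t,t')\lesssim(\varrho+w(t))^{1/8}\Delta^{-9/8}$, and so
\begin{equation}\label{max1}
\int_I\kappa(t,t')\phi(t')\,dt'\lesssim(1+\varrho)^{-1}M\phi(t).
\end{equation}
With $M_l$ the maximal operator in $\xi_l$, the integral in (iii) is at most a constant times
\[
(1+\varrho)^{-3}\sum_{K'}e^{-\eps_1\operatorname{dist}(K,K')/(h+r)}\sum_{\mathsf g\in G}M_1M_2M_3(\phi_{K'}\circ\mathsf g)(\xi).
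\]
For fixed $\xi$, this is dominated by the discrete Hardy--Littlewood maximal function of the inner sum with respect to the element. We take that function as $\mathcal M\phi$.
\end{proof}

\subsection{A Morrey estimate on the Gauss--Lobatto grid}
Cells have aspect ratios of order up to $k$. A ball of radius $s$ sees a three-dimensional grid if $s\gg h_3$, a stack of planar grids if $h_2\ll s\ll h_3$, and a grid of dimension at most one if $s\le h_2$. We treat these ranges in turn.

\begin{proposition}\label{morrey}
There is $\alpha>0$ with the following property. Let $u\in S_{h,k}$, $z\in\overline\O$, $0<r\le1$, $\rho=\omega_{z,r}^{1/2}$ and
\[
N=\|\rho u\|^2+r^2\|\rho\,\delta u\|^2+r^4\|\rho A_{h,k}u\|^2 .
\]
Then
\[
s^2\fint_{B(z,s)}|\nabla\wt u|^2\lesssim(s/r)^{2\alpha}N\quad(0<s\le r),\qquad\text{and}\qquad|\wt u(z)|^2\lesssim N .
\]
\end{proposition}
\begin{proof}
We may assume that $u$ is real. Write $h_l=h_l(z)$. Let $J(s)$ be the sum of $m_e|\delta u(e)|^2$ over the links of the cells that meet $B(z,s)$, and let $E(s)=s^2J(s)/V(z,s)$. By Lemma \ref{bump}(ii) and \eqref{avg}, $E(r)+\fint_{B(z,r)}|\wt u|^2\lesssim N$. We shall prove
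\begin{equation}\label{decay}
E(s)\lesssim(s/r)^{2\alpha}N,\qquad0<s\le r .
\end{equation}
This gives the first assertion by \eqref{avg}. The second follows by summing Poincar\'e's inequality over the balls $B(z,2^{-j}r)$.

Steps 1 and 2 deal with $h_3\le s\le r$, where $E(s)\eqsim J(s)/s$. We claim that there are $\alpha\le1/16$, $\theta\in(0,1)$ and $C_1$ such that the following holds: if $C_1h_3\le s\le r/C_1$, $\Phi\ge N$, and
\begin{equation}\label{ind}
J(t)\le\Phi\,t\,(t/r)^{2\alpha}
\end{equation}
for all $t\in[s,r]$, then \eqref{ind} holds for $t=\theta s$. This suffices. Indeed, as $J$ is monotone, \eqref{ind} holds on $[\theta r/C_1,r]$ with some $\Phi\eqsim N$. The claim extends it to $t\ge\theta C_1h_3$, and monotonicity covers the remaining $t\ge h_3$.

\step{Step 1: the nonlocal tail.}
Assume the hypotheses of the claim, and put $\Theta^2=\Phi s(s/r)^{2\alpha}$ and $\mu=(h_3/s)^{1/2}$. By \eqref{sizes}, the cells meeting $B(z,s)$ have diameter $\lesssim\mu s$. Let $\mathbf 1_t$ be the indicator of $B(z,t)$. We show that
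\begin{equation}\label{tail}
\|\mathbf 1_{s/2}\B(1-\mathbf 1_s)\delta u\|\lesssim\mu^{3/4}\Theta .
\end{equation}
Let $s\le t\le r$, and consider links of one element at $F_K\xi\in B(z,s/2)$ and $F_K\xi'\notin B(z,t)$. For some $l$ we have $h|\xi_l-\xi'_l|\gtrsim t$, whereas $hw(\xi_l)\lesssim\mu s$. Hence $D\gtrsim t/(\mu s)$. By \eqref{schur} and \eqref{ind}, the shell between the radii $t$ and $\min(2t,r)$ contributes $\lesssim\mu^{3/4}(s/t)^{1/4-\alpha}\Theta$, which is summable over dyadic $t$. For $t=r$, the same two inequalities and \eqref{adm} give $\rho(F_K\xi)/\rho(F_K\xi')\lesssim(\mu s/r)^{3/4}D^{3/4}$. So the complement of $B(z,r)$ contributes at most
\[
Cr^{3/2}(\mu s/r)^{3/4}\|\rho\delta u\|\lesssim\mu^{3/4}(s/r)^{1/4}(sN)^{1/2}\le\mu^{3/4}\Theta .
\]
This proves \eqref{tail}. We also record that
\begin{equation}\label{rhs}
s\|\mathbf 1_sA_{h,k}u\|\lesssim s\,r^{-1/2}N^{1/2}\le(s/r)^{1/2-\alpha}\Theta .
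\end{equation}

\step{Step 2: compactness.}
The numbers $\alpha$ and $\theta$ are chosen at the end of this step. Suppose that the claim fails for a sequence of meshes, degrees and functions with $C_1\to\infty$. Then $\mu\to0$ and $s/r\to0$. We rescale space and $u$ so that $z=0$, $s=1$ and $\Theta=1$. Let $\O_n$ and $U_n$ be the rescaled $\O$ and $\wt u$, and write $B_t=B(0,t)$. Thus $\|\nabla U_n\|_{L^2(B_1)}\lesssim1$.

After passing to a subsequence, one of two cases occurs. Either $B_{1/4}\subset\O_n$ for all $n$, in which case we subtract from $U_n$ its mean over $B_{1/2}$ and put $\O_\infty=\R^3$. Or the sets $\O_n\cap B_1$ are Lipschitz epigraphs whose boundaries meet $B_{1/4}$ and converge uniformly to the boundary of an epigraph $\O_\infty$. In both cases Poincar\'e's inequality lets us assume that $U_n\to U$ weakly in $H^1(B_{1/2})$ and strongly in $L^2$. Here $\|U\|_{H^1}\lesssim1$, and $U=0$ outside $\O_\infty$.

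Let $\eta\in C_c^\infty(B_{1/4})$ and $Y\in C_c^\infty(\O_\infty)$ be real. We test with the nodal values of $\eta^2v$, where $v=U_n-Y$. With $X=\mathbf 1_1\delta u$ we have
\[
\delta(\eta^2v)=\eta(\eta X-R)+o(1)\quad\text{in }\ell^2,\qquad R=\eta\,\delta Y-2v(e^+)\delta\eta .
\]
If one of two links of an element lies in $B_1$, then $|\eta(e)-\eta(e')|\le C_\eta\min(1,\mu D)$. So $\|[\eta,\B]X\|\to0$ by \eqref{schur}. Together with \eqref{tail} and \eqref{rhs}, this gives $\langle\B\eta X,\eta X-R\rangle\to0$. By coercivity, and because the cell diameters tend to zero,
\begin{equation}\label{GC}
c\int\eta^2|\nabla U|^2\le\limsup_n\|\eta X\|^2\le C\int\big(\eta^2|\nabla Y|^2+|\nabla\eta|^2|U-Y|^2\big).
\end{equation}
The constants do not depend on $\eta$, $Y$, $\alpha$ or $\theta$.

By density, the inequality between the two integrals holds for every $Y\in H^1(B_{1/2})$ that vanishes outside $\O_\infty$. If $\operatorname{supp}\eta\subset\O_\infty$, no vanishing is required. If $U-Y$ is bounded, the inequality further extends to bounded $\eta\in H^1$ with compact support in $B_{1/4}$. Let $\chi\in C_c^\infty(B_{1/4})$ and $b\in\R$, where $b\ge0$ unless $\operatorname{supp}\chi\subset\O_\infty$. Take
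\[
Y=U-\min((U-b)_+,j),\qquad\eta=\chi\min\big(1,(1+j(U-b))_+\big).
\]
On $\{U>b\}$ we have $\eta=\chi$, and elsewhere $U=Y$. Moreover, $\eta\nabla Y$ vanishes almost everywhere outside $\{b-1/j<U<b\}\cup\{U>b+j\}$. Letting $j\to\infty$, we obtain
\[
\int\chi^2|\nabla(U-b)_+|^2\le C\int|\nabla\chi|^2(U-b)_+^2 .
\]
The same holds for $-U$. Thus $U$ belongs to a De Giorgi class up to the boundary of $\O_\infty$, where it vanishes. De Giorgi's theorem \cite[Chapter 7]{Giusti} gives $\|U\|_{C^\beta(B_{1/8})}\lesssim\|U\|_{L^2(B_{1/4})}\lesssim1$, where $\beta>0$ and the constant depend only on $C$ and on the Lipschitz constant of the boundary.

Let $\theta\le1/64$. In \eqref{GC} take $\eta=1$ on $B_{2\theta}$, with support in $B_{4\theta}$ and $|\nabla\eta|\lesssim1/\theta$. Take $Y=U(0)$ on $B_{4\theta}$ if $B_{8\theta}\subset\O_\infty$, and $Y=0$ otherwise. We get $\limsup_nJ(\theta s)/\Theta^2\le C_0\theta^{1+2\beta}$, with $C_0$ independent of $\alpha$ and $\theta$. This is a contradiction if $\alpha=\min(\beta/2,1/16)$ and $C_0\theta^{2\beta}<\theta^{2\alpha}$. The claim is proved.

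\step{Step 3: restarting at the scale $r_*=\min(r,h_3)$.}
Let $\omega_*=\rho_*^2=\omega_{z,r_*}$ and $N_*=(r_*/r)^{2\alpha}N$. On each element $K$ at distance $\lesssim h$ from $z$ we have
\begin{equation}\label{restart}
r_*^2\|\rho_*\delta u\|_{K}^2+r_*^4\|\rho_*A_{h,k}u\|_{K}^2\lesssim N_* .
\end{equation}
This is clear if $r_*=r$, so let $r_*=h_3<r$. On $K$ we have $\omega_*\lesssim(r/r_*)^3\omega_{z,r}$, which handles the second term. For the first, consider the summand of $\omega_*$ centred at $z'=F_K(\mathsf g\zeta)$. Up to a constant it is bounded by
\[
r_*^{-3}(1+|x-z'|/r_*)^{-5/4}\ \text{ on }B(z',r),\qquad(r/r_*)^{3-5/4}\omega_{z,r}\ \text{ on }K\setminus B(z',r).
\]
Since $h_3(z')=h_3$ and $\omega_{z',r}\eqsim\omega_{z,r}$, estimate \eqref{ind} holds at the centre $z'$ for $r_*\le t\le r$, with $\Phi\eqsim N$. Summation over dyadic shells gives \eqref{restart}, because $1+2\alpha<5/4$.

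\step{Step 4: the range $h_2\le s\le r_*$.}
Here $E(s)\eqsim J(s)/h_3$. We may assume that $h_2/r_*$ is smaller than any given constant, since otherwise $E(s)\lesssim E(r_*)$ suffices. We normalize $N_*=1$ and number the coordinates so that $hw(\zeta_3)=h_3$.

Now $|\zeta_1|$ and $|\zeta_2|$ are close to $1$, so $z$ is close to a mesh edge $\Gamma$ in the direction $\xi_3$. By Assumption \ref{mesh}, the elements containing $\Gamma$ are parametrized by $\mathcal F\times I$, where $\mathcal F$ consists of boundedly many squares of side $2h$ with a common corner. Since $\O$ is Lipschitz, the squares form either a cycle, or a chain whose two free sides at the corner correspond to faces in $\partial\O$. We rescale the total angle at the corner to $2\pi$ or $\pi$, respectively. This maps $\mathcal F$ into the plane in a bi-Lipschitz way. For a chain we extend functions by zero across the straight side. Let $d$ be the planar distance to the projection of $z$, and call $\mathcal F\times\{\xi_j\}$ the \emph{layers}.

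Let $\chi(\xi_3)=(1-2|\xi_3-\zeta_3|/(1-|\zeta_3|))_+$. As $h_3\gg h_2\ge hk^{-2}$,
\begin{equation}\label{vert}
\frac{w(\zeta_3)}{1-|\zeta_3|}\eqsim\frac1{k^2w(\zeta_3)}\le\frac{h_2}{h_3}.
\end{equation}
On the elements containing $\Gamma$ put $X=r_*\rho_*\delta u$ and $Z(t)=\|\mathbf 1_{\{d<t\}}\chi X\|^2$. By \eqref{restart}, $\|X\|\lesssim1$. We prove that, for some $\vartheta<1$,
\begin{equation}\label{hole}
Z(t/8)\le\vartheta Z(t)+C(t/r_*+\mu^{1/8}),\qquad\mu=(h_2/t)^{1/2},\quad h_2\le t\le r_* .
\end{equation}
We may suppose that $\mu$ and $t/r_*$ are small. On $\{d<t\}$ the planar cell diameters are $\lesssim\mu t$ by \eqref{w}, and $\omega_*$ is comparable to a constant on each layer.

If the disc $\{d\le t/2\}$ lies in $\mathcal F$, let $Y$ be, on each layer, the mean of $\wt u$ over the annulus $\{t/6<d<2t/3\}$. Otherwise let $Y=0$; in that case $\wt u$ vanishes on a fixed portion of the annulus. In either case $v=u-Y$ satisfies Poincar\'e's inequality on each layer, both on the annulus and on the disc $\{d<2t/3\}$. In particular, $\|\mathbf 1_{\{d<t/2\}}\rho_*v\|\lesssim t/r_*$.

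Let $\eta=\chi\eta_0$, where $\eta_0$ is a function of $d$ with $\eta_0=1$ for $d\le t/4$, $\eta_0=0$ for $d\ge t/3$, and slope $\lesssim1/t$. Then $\omega_*\eta^2v$, extended by zero, defines a member of $S_{h,k}$, and
\[
r_*\delta(\omega_*\eta^2v)=\rho_*\big(\eta(\eta X-R)+R'\big),\qquad R=r_*\rho_*\big(\eta\,\delta Y-2\chi\,v(e^+)\delta\eta_0\big).
\]
The remainder $R'$ contains the terms with $\delta\omega_*/\omega_*$ or $\delta\chi$, both of which are $\lesssim1/r_*$, and the term with $(\eta_0(e^+)-\eta_0(e^-))\delta\eta_0$, which is $\lesssim\mu/t$. Hence $\|R'\|\lesssim t/r_*+\mu$. The function $\delta Y$ vanishes on links within a layer. Between two layers it is zero or the annular mean of the interpolated difference quotients of $u$. Jensen's inequality and Poincar\'e's inequality on the annulus therefore give
\[
\|R\|^2\lesssim Z(t)-Z(t/8)+\mu .
\]
By \eqref{vert} and the bound on the cells, $|\eta(e)-\eta(e')|\lesssim\min(1,\mu D)\le(\mu D)^{1/8}$. The ratios of $\rho_*$ are at most $D^{3/4}$. Thus \eqref{schur} shows that $\B_*=\rho_*\B\rho_*^{-1}$ satisfies $\|[\eta,\B_*]\|\lesssim\mu^{1/8}$. Finally, $r_*^2|(A_{h,k}u,\omega_*\eta^2v)_{h,k}|\lesssim t/r_*$ by \eqref{restart}. Altogether,
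\[
|\langle\B_*\eta X,\eta X-R\rangle|\lesssim t/r_*+\mu^{1/8}.
\]
Since $\B_*$ is bounded and accretive, we find
\[
Z(t/8)\le\|\eta X\|^2\le C\big(Z(t)-Z(t/8)\big)+C(t/r_*+\mu^{1/8}).
\]
Adding $CZ(t/8)$ to both sides proves \eqref{hole}.

For $t\ge(h_2r_*)^{1/2}$ we have $h_2/t\le t/r_*$. Iterating \eqref{hole} gives $Z(t)\lesssim(t/r_*)^{2c}$ for these $t$, with some $c>0$. Consequently,
\[
Z(s)\le Z((sr_*)^{1/2})\lesssim(s/r_*)^c,\qquad h_2\le s\le r_* .
\]
For small $s/r_*$, quasiconvexity and \eqref{vert} show that the cells meeting $B(z,s)$ lie in $\{d<Cs,\ \chi\ge1/2\}$. There $\omega_*\gtrsim r_*^{-2}h_3^{-1}$, so $E(s)\lesssim Z(Cs)$. Undoing the normalization, we have $E(s)\lesssim(s/r_*)^cN_*$. This gives \eqref{decay} in the present range, with a smaller $\alpha$.

\step{Step 5: the range $s\le t=\min(r,h_2)$.}
Here $V(z,t)/V(z,s)\lesssim t/s$ and $J(s)\le J(t)$. Hence $E(s)\lesssim(s/t)E(t)$, which completes the proof of \eqref{decay}.
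\end{proof}

\subsection{Proof of Theorem \ref{main}}
The following lemma is a version of the comparison principle of \cite{KKW}. We allow a mass matrix for use in Section \ref{gal}.

\begin{lemma}\label{compare}
Let $2<q_0\le\infty$. Let $\MM$ and $\KK$ be self-adjoint on $\ell^2$, with $(\MM u,u)_{h,k}\eqsim\|u\|^2$ and $(\KK u,u)_{h,k}\eqsim\|\delta u\|^2$. Assume the following, with uniform constants.
\begin{enumerate}[\rm(a)]
\item For $2<q<q_0$ and every $\nu$, the operator $\MM$ is bounded on $\ell^q$, and $\{\lambda(\lambda\MM+\KK)^{-1}:|\arg\lambda|\le\pi-\nu\}$ is $R$-bounded on $\ell^q$.
\item For every $v$ and $0<\beta\le1$ one can write $\MM v=v_1+v_2$ with $\|v_1\|\lesssim\beta^{1/2}\|v\|$ and $\|\delta v_2\|\lesssim\beta^{-1}\|\delta v\|$.
\end{enumerate}
Then, for $q_0'<q<q_0$ and every $\nu$, $\MM^{-1}$ is uniformly bounded on $\ell^q$, and $\mathsf A=\MM^{-1}\KK$ has a uniformly bounded $H^\infty(\Sigma_\nu)$-calculus there.
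\end{lemma}
\begin{proof}
By duality and interpolation, (a) holds for $q_0'<q<q_0$. Letting $\lambda\to\infty$ bounds $\MM^{-1}$. The operators $\lambda(\lambda+\mathsf A)^{-1}=\lambda(\lambda\MM+\KK)^{-1}\MM$ are $R$-bounded. By Cauchy's formula on $\partial\Sigma_{\nu/2}$ and convexity, $\{\varphi(\mathsf A)\psi(t\mathsf A):t>0\}$ has $R$-bound $\lesssim\|\varphi\|_{H^\infty(\Sigma_\nu)}$.

Define the graph Laplacian $B$ by $(Bu,v)_{h,k}=\langle\delta u,\delta v\rangle$. Its semigroup is sub-Markovian, so \eqref{stein} applies. The operator $\mathsf A$ is self-adjoint for $(\MM\cdot,\cdot)_{h,k}$, and $\|\mathsf A^{1/2}u\|\eqsim\|\delta u\|=\|B^{1/2}u\|$. Hence $\|\psi(t\mathsf A)\psi(stB)\|\lesssim s^{-1/2}$ on $\ell^2$. For $s\le1$ we estimate the adjoint $\psi(stB)\MM\psi(t\mathsf A)\MM^{-1}$ by means of (b). Its norm is $\lesssim\beta^{1/2}+\beta^{-1}s^{1/2}$, and we take $\beta=s^{1/3}$.

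Thus the map $F(t)\mapsto\psi(t\mathsf A)\psi(stB)F(t)$ has norm $\lesssim\min(s,1/s)^{1/6}$ on $\ell^2(L^2(dt/t))$. It is uniformly bounded on $\ell^q(L^2(dt/t))$ for $q_0'<q<q_0$, because $\{\psi(t\mathsf A)\}$ and $\{\psi(tB)\}$ are $R$-bounded. For $B$ this follows from \eqref{Rcrit}, the inequality $|(1+tB)^{-1}f|^2\le(1+tB)^{-1}|f|^2$ and the maximal ergodic theorem. By interpolation the norm is $\lesssim\min(s,1/s)^{c(q)}$ with $c(q)>0$. Now
\[
\psi(t\mathsf A)u=6\int_0^\infty\psi(t\mathsf A)\psi(stB)\,\psi(stB)u\,\frac{ds}s ,
\]
so \eqref{stein} holds with $\mathsf A$ in place of $B$ for $q_0'<q<q_0$. Finally,
\[
(\MM\varphi(\mathsf A)u,v)_{h,k}=30\int_0^\infty\big(\MM\varphi(\mathsf A)\psi(t\mathsf A)\,\psi(t\mathsf A)u,\psi(t\mathsf A)v\big)_{h,k}\frac{dt}t .
\]
By the $R$-bound above and the square function estimates on $\ell^q$ and $\ell^{q'}$, this is $\lesssim\|\varphi\|_{H^\infty(\Sigma_\nu)}\|u\|_q\|v\|_{q'}$ in modulus.
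\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $u=\lambda(\lambda+A_{h,k})^{-1}f$ and $r=\min(1,|\lambda|^{-1/2})$. Lemma \ref{energy} and Proposition \ref{morrey} give
\begin{equation}\label{pointwise}
|\wt u(z)|^2\lesssim\int_\O\omega_{z,r}\,|\wt f|^2,\qquad z\in\overline\O .
\end{equation}
By Lemma \ref{bump}(ii), $\|u\|_\infty\lesssim\|f\|_\infty$. Proposition \ref{morrey} with $r=1$ and the Poincar\'e inequality $\|v\|\lesssim\|\delta v\|$ also give $\|A_{h,k}^{-1}f\|_\infty\lesssim\|f\|_2\lesssim\|f\|_\infty$. These two bounds prove (ii) for $q=\infty$. The other exponents follow by duality and interpolation.

Next we multiply \eqref{pointwise} by $\phi(z)\ge0$ and integrate. By Lemma \ref{bump}(iii) we obtain \eqref{Rcrit} for the interpolants. So the operators $\lambda(\lambda+A_{h,k})^{-1}$ are $R$-bounded on $\ell^q$ for $2<q<\infty$. Lemma \ref{compare}, with $\MM=1$, $\KK=A_{h,k}$ and $q_0=\infty$, gives (i).
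\end{proof}

\section{$H^\infty$-calculus for the Galerkin operator}\label{gal}

In this section we work in the rectangular case. By \eqref{rankone}, exact integration differs from quadrature by one rank-one operator in each variable. We remove these operators one variable at a time.

\begin{proof}[Proof of Theorem \ref{galerkin}]
Define $(\MM u,v)_{h,k}=(u,v)_{L^2}$ and $(\KK u,v)_{h,k}=(a\nabla u,\nabla v)_{L^2}$. Regarding $\II$ as a map from $\ell^q$ to $L^q(\O)$, we have
\[
\MM=\II^*\II,\qquad\varphi(A^{\rm G}_{h,k})P_{h,k}=\II\,\varphi(\MM^{-1}\KK)\MM^{-1}\II^* .
\]
By Lemma \ref{MZ}, both $\II$ and $\II^*$ are bounded for $4/3<q<4$. For the positive assertion it therefore suffices to verify the $R$-bound in (a) and condition (b) of Lemma \ref{compare}, with $q_0=4$.

Let $\Pi_l$ be $\Pi$ acting in the variable $\xi_l$, separately on each element. It acts on elementwise nodal functions and on links transversal to direction $l$. On links in direction $l$ we set $\Pi_l=0$. These projections commute with each other and with $\B$. For $\Lambda\subset\{1,2,3\}$ put
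\[
T_\Lambda=\prod_{l\notin\Lambda}(1-c_k\Pi_l)\ge\frac1{27},\qquad\mathfrak b_\Lambda(u,v)=\lambda(T_\Lambda u,v)_{h,k}+\langle\B T_\Lambda\delta u,\delta v\rangle .
\]
By \eqref{rankone}, $\mathfrak b_\emptyset$ is the form of $\lambda\MM+\KK$.

\step{Step 1: condition (a).}
Let $u=\lambda(\lambda\MM+\KK)^{-1}f$. If $|\lambda|\le1$, the energy estimate and $H^1_0\subset L^6$ give $\int\phi|\wt u|^2\lesssim\|\phi\|_{L^{3/2}}\int|\wt f|^2$, which is of the form \eqref{Rcrit}. Let $|\lambda|=r^{-2}\ge1$, and fix $z=F_{K'}(\zeta)$. Set
\begin{gather*}
d_l=\frac1{(1+\varrho)kw(\zeta_l)},\qquad\kappa_l(t)=\kappa(t,\zeta_l)+\kappa(t,-\zeta_l)+d_l,\\
\omega_\Lambda(F_K\xi)=h^{-3}e^{-\eps_1|F_K\xi-z|/(h+r)}\prod_{l\in\Lambda}\kappa_l(\xi_l)\prod_{l\notin\Lambda}d_l .
\end{gather*}
These weights are well defined because the $\kappa_l$ are even. They increase with $\Lambda$, and they are $r$-admissible by the proof of Lemma \ref{bump}. Put $\rho_\Lambda=\omega_\Lambda^{1/2}$ and $N_\Lambda=\|\rho_\Lambda u\|+r\|\rho_\Lambda\delta u\|$.

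If $l\notin\Lambda$, then $\rho_\Lambda$ varies by a factor $1+O(\eps_1)$ along each grid line of an element in direction $l$. Hence $\|\rho_\Lambda\Pi_l\rho_\Lambda^{-1}-\Pi_l\|\lesssim\eps_1$. For small $\eps$ and $\eps_1$, the proof of Lemma \ref{energy} then gives
\begin{equation}\label{coer}
|\mathfrak b_\Lambda(u,\omega_\Lambda u)|\gtrsim|\lambda|N_\Lambda^2 .
\end{equation}
Now let $l\in\Lambda$. The function $1/(kw)\eqsim(1-|t|+k^{-2})^{-1/2}$ is an $A_1$ weight uniformly in $k$, so
\[
\frac1{k+1}\sum_j\kappa_l(\xi_j)\eqsim\int_I\frac{\kappa_l(t)}{kw(t)}\,dt\lesssim d_l .
\]
As $w_jL_k(\xi_j)^2$ does not depend on $j$, this means that
\[
\|\rho_\Lambda\Pi_l\phi\|\lesssim\|\rho_{\Lambda\setminus\{l\}}\phi\|\le\|\rho_\Lambda\phi\| .
\]
Each term in the expansion of $T_\emptyset-T_\Lambda$ contains such a factor $\Pi_l$. Therefore
\[
|(\mathfrak b_\emptyset-\mathfrak b_\Lambda)(u,\omega_\Lambda u)|\lesssim|\lambda|N_\Lambda\sum_{l\in\Lambda}N_{\Lambda\setminus\{l\}} .
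\]
With \eqref{coer} and the equation for $u$, we get $N_\Lambda\lesssim\|\rho_\Lambda f\|+\sum_{l\in\Lambda}N_{\Lambda\setminus\{l\}}$. By induction, $N_\Lambda\lesssim\|\rho_\Lambda f\|$.

Take $\Lambda=\{1,2,3\}$. In the rectangular case \eqref{fold} needs only sign changes, so $\omega_\Lambda\gtrsim1/V(z,r)$ on the cells meeting $B(z,r)$. Sobolev's inequality and \eqref{avg} give $(\fint_{B(z,r)}|\wt u|^6)^{1/3}\lesssim\int\omega_\Lambda|\wt f|^2$. Hence
\[
\int\phi|\wt u|^2\lesssim\int_\O\fint_{B(z,r)}\phi|\wt u|^2\,dz\lesssim\int_\O\big(M(\phi^{3/2})(z)\big)^{2/3}\int_\O\omega_\Lambda|\wt f|^2\,dx\,dz .
\]
We carry out the integration in $z$ as in Lemma \ref{bump}(iii). In \eqref{max1}, $M\phi(t)$ is now replaced by
\[
M\phi(t)+M\phi(-t)+\int_I\frac{\phi(t')}{\sqrt{1-t'^2}}\,dt' .
\]
This operator is bounded on $L^s(I)$ for $s>2$. Since $(q/2)'>2$ for $2<q<4$, we obtain \eqref{Rcrit} in that range.

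\step{Step 2: condition (b).}
The function $\MM v$ is the orthogonal projection onto $S_{h,k}$, for the elementwise nodal inner product, of
\[
T_\emptyset v=v+\sum_{\Lambda\ne\emptyset}(-c_k)^{|\Lambda|}\Pi_\Lambda v,\qquad\Pi_\Lambda=\prod_{l\in\Lambda}\Pi_l .
\]
Legendre's equation and \eqref{femsem} give $\|\Pi_lv\|\lesssim(h/k)\|\delta v\|$. If $\beta\le1/k$, we take $v_1=0$, since
\[
\|\delta(\MM v-v)\|\lesssim k^2h^{-1}\|\MM v-v\|\lesssim k\|\delta v\| .
\]
If $\beta>1/k$, let $\chi_\Lambda$ be the indicator of $\{1-\xi_l^2>\beta^2\text{ for all }l\in\Lambda\}$. It excludes $\lesssim\beta k$ indices in each of these variables. As $w_jL_k(\xi_j)^2$ is constant, $\|(1-\chi_\Lambda)\Pi_\Lambda v\|\lesssim\beta^{1/2}\|v\|$. The nodal function $\chi_\Lambda\Pi_\Lambda v$ belongs to $S_{h,k}$: it vanishes on the faces normal to the directions in $\Lambda$, and on the remaining faces and edges it is determined by the trace of $v$. Its difference quotients in a direction $l\in\Lambda$ have norm $\lesssim k(\beta h)^{-1}\|\Pi_lv\|\lesssim\beta^{-1}\|\delta v\|$. In the other directions $\delta$ commutes with $\chi_\Lambda\Pi_\Lambda$. This proves (b).

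\step{Step 3: sharpness.}
Taking $\varphi=1$, we need only the lower bound for $P_{h,k}$. By duality and interpolation with $L^2$ it suffices to treat $q=4$ and large $k$. The polynomial $p=L_k-\ell_k-(-1)^k\ell_0$ vanishes at $\pm1$. By \eqref{gll} and the one-dimensional form of Lemma \ref{MZ},
\[
\|\ell_0\|_{L^4}+\|\ell_k\|_{L^4}\lesssim k^{-1/2},\qquad\|L_k\|_{L^4}^4\eqsim k^{-4}\sum_jw_j^{-1}\eqsim k^{-2}\log k .
\]
Also $|L_{k+2}-L_k|\eqsim k^{-1}|(1-\xi^2)L_{k+1}'|\lesssim k^{-1/2}$ by \eqref{gll}. On one element put
\[
u_K=p(\xi_1)(1-\xi_2^2)(1-\xi_3^2),\qquad f_K=(p-L_{k+2})(\xi_1)(1-\xi_2^2)(1-\xi_3^2),
\]
and extend both by zero. Then $u\in S_{h,k}$ and $f-u\perp S_{h,k}$, so $P_{h,k}f=u$. The bounds above give $\|u\|_{L^4}\gtrsim(\log k)^{1/4}\|f\|_{L^4}$.
\end{proof}

\section{Fully discrete stochastic maximal regularity}\label{stoch}

We use the following result of \cite{EV}, in the form stated in \cite[Section 2.5]{EN}. Let $X_0$ be an $L^q$-space with $2\le q<\infty$, and let $2<p<\infty$. Let $\mathsf A$ be an invertible sectorial operator on $X_0$ with domain $X_1$ and a bounded $H^\infty$-calculus of angle less than $\pi/2$. Then the scheme \eqref{scheme} satisfies \eqref{smr} with a constant independent of $\tau$.

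\begin{proof}[Proof of Theorem \ref{SMR}]
By Lemma \ref{MZ} we may use the norm $\|\cdot\|_q$. By Theorems \ref{main} and \ref{galerkin}, the calculus of $\mathsf A$ is uniformly bounded. So is $\mathsf A^{-1}$: it suffices to interpolate the uniform exponential decay of $e^{-t\mathsf A}$ on $\ell^2$ with its boundedness for an exponent slightly larger than $q$.

Suppose that the best constants in \eqref{smr} were unbounded along a sequence of discretizations. The $\ell^q$-direct sum of the corresponding spaces is an $L^q$-space, and the diagonal operator on it satisfies the hypotheses of the result just quoted. Each summand is contractively complemented both in this space and in the domain of the operator, so its interpolation norm is unchanged. Thus \eqref{smr} holds on all summands with one constant, which is a contradiction.

Now let $\mathsf A=A_{h,k}$ and $2/p+3/q<1$. For $u\in S_{h,k}$ and $0<r\le1$, apply Lemma \ref{energy} with $\lambda=r^{-2}$ and $f=u+r^2\mathsf Au$. By Lemma \ref{bump}(ii) and H\"older's inequality, the quantity $N$ in Proposition \ref{morrey} is $\lesssim r^{-6/q}\|f\|_q^2$ for every $z$. Morrey's lemma gives, for $0<\beta\le\alpha$,
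\[
\|\wt u\|_{C^\beta(\overline\O)}\lesssim r^{-3/q-\beta}\big(\|u\|_q+r^2\|\mathsf Au\|_q\big).
\]
On each element, $u_K$ is the polynomial interpolant of $\wt u\circ F_K$. The Lebesgue constant of the Gauss--Lobatto points is $O(\log(k+1))$ in each variable \cite{Sund}. By Jackson's theorem,
\[
\|u-\wt u\|_{L^\infty(\O)}\lesssim k^{-\beta}\log^3(k+1)\,\|\wt u\|_{C^\beta}\lesssim\|\wt u\|_{C^\beta}.
\]
Choose $\beta$ so small that $\vartheta=3/(2q)+\beta/2<1/2-1/p$. Since $\|u\|_q\lesssim\|\mathsf Au\|_q$, we may take $r^2\eqsim\|u\|_q/\|\mathsf Au\|_q$ and obtain
\[
\|u\|_{L^\infty(\O)}\lesssim\|u\|_q^{1-\vartheta}\|\mathsf Au\|_q^{\vartheta}.
\]
Therefore $(X_0,X_1)_{1/2-1/p,p}\hookrightarrow(X_0,X_1)_{\vartheta,1}\hookrightarrow L^\infty(\O)$, uniformly in $h$ and $k$. The last assertion now follows from \eqref{smr}.
\end{proof}

\end{document}
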